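# Renormalization of Generalized Entropy without Killing Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-loop renormalization of the generalized entropy is studied on surfaces which are not Killing horizons. For a scalar field, and for toroidal and spherical surfaces in time-dependent backgrounds, all conical heat coefficients are obtained from the two-dimensional Toda equation. Gravitational counterterms are shown to remove the divergences of the entropy in dimensions $d\le5$ and to fail for $d\ge6$. The uncancelled term is quartic in the extrinsic curvature and is found explicitly. It is present on extremal surfaces of Einstein spaces. This disproves the Susskind–Uglum conjecture in its usual form for general surfaces.

**Keywords.** Black holes, generalized entropy, renormalization, heat kernel, conical singularities.

## 1 Introduction

Perturbative quantum gravity assigns to a surface $\mathcal B$ the generalized entropy

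$$S_{\rm gen}=S^{\rm geo}[I_B]+S_q-\langle Q\rangle .\tag{1}$$

Here $S^{\rm geo}[I_B]$ is the geometric entropy of the bare gravitational action, $S_q$ is the entanglement entropy of matter, and $Q$ is the contact term due to non-minimal couplings. Each term depends on the ultraviolet cutoff. Susskind and Uglum [2] conjectured that the sum does not. At one loop this means that

$$S^{\rm geo}[I_B]+S_{q,\rm div}-\langle Q\rangle_{\rm div}=S^{\rm geo}[I_{\rm ren}],\qquad I_{\rm ren}=I_B+W_{\rm div},\tag{2}$$

where $W$ is the effective action of matter. Relation (2) is the key result of Fursaev's review [1], see Eq. (8.25) there. It has been established for Killing horizons [3,4].

Modern applications need (2) on arbitrary surfaces [5], with $S^{\rm geo}$ given by the gravitational replica method [6,7]. In this setting (2) has been assumed or argued formally. Fursaev, Patrushev and Solodukhin [8] proposed the corresponding four-dimensional heat coefficient. Six-dimensional logarithmic terms have been inferred from holography and from the conformal anomaly [9–11].

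Our aim is to compute the two sides of (2) independently when there is no Killing symmetry around $\mathcal B$. For a real scalar field on the geometries of Sec. 2.1 we obtain the following results.

i) The conical heat coefficients, at all orders, in all dimensions and for any number of replicas, follow from a single recursion, Eq. (14).

ii) Relation (2) holds for $d\le5$, with any mass and curvature coupling.

iii) On extremal surfaces in Einstein gravity it fails for $d\ge6$, unless the extrinsic curvatures $K_a$, $a=1,2$, vanish. In six dimensions, with a proper time cutoff $\delta$, the correct formula is

$$S^{\rm geo}[I_B]+S_{q,\rm div}-\langle Q\rangle_{\rm div}=S^{\rm geo}[I_{\rm ren}]+\frac{\ln\delta}{537600\,\pi^2}\int_{\mathcal B}\mathcal K ,\tag{3}$$

$$\mathcal K=({\rm tr}\,K_aK_a)^2+2\,{\rm tr}(K_aK_b)\,{\rm tr}(K_aK_b)+8\,{\rm tr}(K_aK_aK_bK_b)+4\,{\rm tr}(K_aK_bK_aK_b).\tag{4}$$

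iv) The functional $S^{\rm geo}$ has a known ambiguity, the splitting problem [12]. In six dimensions no splitting restores (2) if some $K_a$ has a non-zero traceless part.

Definitions are collected in Sec. 2. The recursion is derived in Sec. 3, and Sec. 4 proves ii)–iv). In Sec. 5 we compare with known results and correct the holographic prediction for the six-dimensional conformal scalar. Section 6 discusses consequences and limitations. We use the Euclidean signature and put $\hbar=c=1$. The curvature of a sphere is positive.

## 2 Basic definitions

### 2.1 Geometries

We consider metrics

$$ds^2=g_{ab}(x)dx^adx^b+\gamma_{ij}(x,y)dy^idy^j\tag{5}$$

with a two-dimensional base. The fibre is a flat torus, a round sphere, or a product of such spaces. The metric of the torus and the radii of the spheres are arbitrary smooth functions of $x$. This class contains all spherically symmetric dynamical black holes.

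The surface $\mathcal B$ is the fibre over $x=0$, and $\mathcal A$ is its area. In orthonormal frames on $\mathcal B$ we put

$$K_a=\tfrac12\partial_a\gamma,\qquad N=K_aK_a .$$

The symbols $\nabla$ and $R_2$ denote the covariant derivative and the scalar curvature of the base.

Einstein spaces in this class can have extremal surfaces with $K_a\ne0$. Take a traceless symmetric matrix $\sigma$ and time-symmetric initial data with a toroidal fibre,

$$dl^2=dx^2+(\cosh cx)^{4/(d-1)}\,(e^{2x\sigma})_{ij}\,dy^idy^j .\tag{6}$$

The scalar curvature of (6) is the constant $-4c^2(d-2)/(d-1)-{\rm tr}\,\sigma^2$. Hence the vacuum constraints hold with a negative cosmological constant, or with a zero one for a suitable imaginary $c$.

The development of these data is analytic, even in time, and invariant under translations of $y$ and under $y\to-y$. It therefore has a real Euclidean section of the form (5) near $x=0$. The surface $x=0$ is extremal, with $K_1=\sigma$ and $K_2=0$. For real $c$ it is the throat of a non-stationary Einstein–Rosen bridge.

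### 2.2 Entanglement entropy

Let $P=-\Box+\xi R$, and let $m$ be the mass of the field. On the $n$-fold cover of (5) branched at $\mathcal B$ one has

$$W_n=-\frac12\int_\delta^\infty\frac{dt}{t}\,e^{-tm^2}\,{\rm Tr}\,e^{-tP},\qquad {\rm Tr}\,e^{-tP}\sim\sum_{p\ \rm even}t^{(p-d)/2}\big(nA_p+B_p(n)\big).\tag{7}$$

The fields are bounded at $\mathcal B$. The $A_p=\int a_p$ are the usual heat coefficients, and the $B_p$ are local on $\mathcal B$. As in [1],

$$S_q=(n\partial_n-1)W_n\big|_{n=1},\qquad Q=2\pi\xi\int_{\mathcal B}\phi^2 .\tag{8}$$

The $B_p(n)$ turn out to be Laurent polynomials in $n$. These polynomials define the continuation to non-integer $n$.

### 2.3 Geometric entropy

We recall the construction of [6,7,12]. Write the base metric as $e^{2\omega}|dz|^2$, with $z=re^{i\theta}$ and $\omega(0)=0$. Let $f$ stand for $\omega$ and for the parameters of the fibre. Choose a smooth function $\Phi$ such that $f=\Phi(z,r^2)$. The replica geometry is

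$$ds_n^2=e^{2\omega_n}\Big(dr^2+\frac{r^2}{n^2}d\theta^2\Big)+\gamma_n,\qquad f_n=\Phi(r^ne^{i\theta},r^2).\tag{9}$$

It is joined to (5) outside a small disc. For integer $n$ it is the $Z_n$ quotient of a metric which is smooth in $\zeta=re^{i\theta/n}$.

The geometric entropy of a local action $I$ is

$$S^{\rm geo}[I]=\Big(\partial_nI[g_n]-\int\frac{\delta I}{\delta g_{\mu\nu}}\,\partial_ng_{n\,\mu\nu}\Big)_{n=1}.\tag{10}$$

The tip is excluded from $I[g_n]$, and radial integrals are continued analytically from large $n$. The second term vanishes on shell. Off shell it makes (10) independent of the joining. A covariant divergence in the Lagrangian does not contribute [13], since its flux at the tip vanishes for large $n$.

By the chain rule, any scalar $X$ with two base derivatives takes on (9) the form

$$X_n=X_\circ+n^2r^{2n-2}X_* ,\tag{11}$$

where $X_\circ$ and $X_*$ are smooth functions of $\zeta^n$, $r^2$ and $n$. Below $X_*$ means the value at the tip. A product of two gradients contributes there only to $X_*$, while $(\nabla^2f)_*=4\Phi_{z\bar z}$.

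One may add $C(|z|^2-s)$ to $\Phi(z,s)$ without changing $f$. Therefore the quantities

$$\varkappa=(R_2)_*,\qquad Y=\tfrac12(\nabla^2\gamma)_*$$

are not fixed by (5). Their choice is called the *splitting*.

When higher curvature terms are perturbations, as the counterterms are, the splitting is fixed by the Einstein equations [10–12]. These equations require ${\rm tr}\,K_a=0$ and the absence of $r^{2n-2}$ terms in the Ricci tensor. For (5), with $\mathcal R_{ij}$ the Ricci tensor of the fibre,

$$R^i{}_j=\mathcal R^i{}_j-\frac1{2\sqrt\gamma}\nabla^a\big(\sqrt\gamma\,\gamma^{ik}\nabla_a\gamma_{kj}\big),\qquad R^a{}_a=R_2-\nabla^2\ln\sqrt\gamma-{\rm tr}\,N .$$

This gives the Einstein splitting

$${\rm tr}\,K_a=0,\qquad Y=2N,\qquad \varkappa={\rm tr}\,N .\tag{12}$$

## 3 Heat coefficients on cones without rotational symmetry

### 3.1 Reduction to two dimensions

By locality we may take the base to be a plane, with all functions constant outside a compact set. We also take $m$ large.

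The eigenfunctions of the fibre Laplacian do not depend on $x$, although the eigenvalues $\lambda(x)$ do. After the field is rescaled by $(\det\gamma)^{1/4}$, the operator $P+m^2$ acts on a single mode as

$$-\nabla^2+E+U=e^{-2\omega}(-4\partial\bar\partial+V),$$

$$E=m^2+\lambda,\qquad U=(\det\gamma)^{-1/4}\nabla^2(\det\gamma)^{1/4}+\xi R,\qquad V=e^{2\omega}(E+U).$$

Functions on the cover split into sectors with monodromy $e^{2\pi i\alpha}$, where $\alpha=l/n$ [14]. Let $F_\alpha$ be the logarithm of the determinant in the sector $\alpha$, minus its value at $\alpha=0$. Then

$$W_n-nW_1=\frac12\sum_{\rm modes}\ \sum_{l=0}^{n-1}F_{l/n}.\tag{13}$$

All mode sums are understood after sufficiently many differentiations with respect to $m^2$. They then become convergent traces of powers of $(P+m^2)^{-1}$, so no regularization ambiguity arises. The large $m$ expansions of these traces determine the coefficients in (7).

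The Feynman–Kac formula gives

$$F_\alpha=-\int\frac{dt}{4\pi t^2}\int d^2x\;\mathbb E\Big[\big(e^{2\pi i\alpha\,\rm wind}-1\big)e^{-\int_0^tV}\Big].$$

The average is over Brownian loops based at $x$, and "wind" is the winding number around the tip. Only loops which surround the tip contribute.

Expanding $V$ at the tip, one gets a series $F_\alpha=\sum_jF_\alpha^{(j)}$. The first term is the flat cone value $\frac12\alpha(\alpha-1)\ln V$, up to a constant which we drop. For $j\ge1$ the term $F^{(j)}_\alpha$ is a polynomial in $1/V$ and in derivatives of $V$, with $2j$ derivatives in total. By dominated convergence its coefficients are continuous in $\alpha\in[0,1]$ and vanish at both ends.

Uniformly in the mode, $V$ is comparable with $E$ and all derivatives of $V$ are $O(E)$. The Taylor remainder after $F^{(j)}$ is therefore $O(E^{-j-1})$, and each derivative in $m^2$ gains a factor $E^{-1}$. So the series may be summed over modes term by term.

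### 3.2 The Toda equation

Regard $F_\alpha$ as a function of the position of the tip. We now show that *each $F^{(j)}_\alpha$ is a polynomial in $\alpha$, and that these polynomials obey*

$$F_{\alpha+1}-2F_\alpha+F_{\alpha-1}=\ln\big(V-4\partial\bar\partial F_\alpha\big),\qquad F_0=F_1=0 .\tag{14}$$

A polynomial is fixed by its second difference and its values at $0$ and $1$. Hence (14) determines all $F^{(j)}$ recursively.

Put the tip at $z_0$ and let $w=z-z_0$. Write $h=V/4=h_0+\epsilon h_1$, where $h_0>0$ is a constant and $h_1$ is an arbitrary polynomial in $z,\bar z$. It is enough to work order by order in $\epsilon$. We use the notation

$$[\mu]=\frac{w^\mu}{\Gamma(\mu+1)},\qquad \overline{[\mu]}=\frac{\bar w^\mu}{\Gamma(\mu+1)} .$$

Fix a non-integer $\nu$. The solutions of $\partial\bar\partial\psi=h\psi$ which we need have the form $w^\nu f+\bar w^{-\nu}g$ near the tip. Here $f$ and $g$ are analytic in $(w,\bar w)$, apart from a pole of $f$ in $w$ and a pole of $g$ in $\bar w$. We call the first term at $\bar w=0$ the *holomorphic part* of $\psi$, and the second term at $w=0$ its *antiholomorphic part*.

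**i) Uniqueness.** At $\epsilon=0$, separation of variables shows that such solutions which decay at infinity are finite combinations of the Macdonald functions

$$\kappa_\mu=\sum_{j\ge0}h_0^j\Big([\mu+j]\,\overline{[j]}-h_0^{-\mu}\,[j]\,\overline{[j-\mu]}\Big),\qquad \mu\in\nu+\mathbb Z .$$

They satisfy $\partial\kappa_\mu=\kappa_{\mu-1}$ and $\bar\partial\kappa_\mu=h_0\kappa_{\mu+1}$. The two parts of $\kappa_\mu$ are $[\mu]$ and $-h_0^{-\mu}\overline{[-\mu]}$.

It follows that *a decaying solution with holomorphic part $O(w^\nu)$ and antiholomorphic part $O(\bar w^{1-\nu})$ is zero*. Indeed, its lowest non-vanishing order in $\epsilon$ would be a combination of $\kappa_\mu$ with both $\mu\ge\nu$ and $\mu\le\nu-1$.

**ii) Wave functions.** There is a decaying solution $\psi_\nu$ whose two parts are

$$[\nu-1]+v_\nu[\nu]+\dots\qquad\text{and}\qquad -c_\nu\overline{[1-\nu]}+\dots\tag{15}$$

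To construct it, start from $\kappa_{\nu-1}$. At each order one has to invert $\partial\bar\partial-h_0$ on terms $w^i\bar w^j\kappa_\mu$. For a polynomial $\Pi$,

$$(\partial\bar\partial-h_0)(\Pi\kappa_{\mu-1})=h_0\,\partial\Pi\,\kappa_\mu+\bar\partial\Pi\,\kappa_{\mu-2}+\partial\bar\partial\Pi\,\kappa_{\mu-1}.$$

The choice $\Pi=w^{i+1}\bar w^j/((i+1)h_0)$ produces the required term and a remainder of lower degree in $\bar w$. The inversion thus ends after finitely many steps, with coefficients independent of $\nu$.

Holomorphic terms $[\mu]$ with $\mu\le\nu-1$, and antiholomorphic terms $\overline{[-\mu]}$ with $\mu\ge\nu$, are then cancelled by multiples of $\kappa_\mu$. In both cases the other part of $\kappa_\mu$ is allowed by (15).

Finally, $w^i[\mu]=(\mu+1)\cdots(\mu+i)[\mu+i]$, and the factor $h_0^{-\nu}$ is common to all antiholomorphic parts. Hence $v_\nu$ is a polynomial in $\nu$ at each order.

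**iii) Moving the tip.** Let $\partial_0$ and $\bar\partial_0$ be derivatives in $z_0$ and $\bar z_0$. By the field equation, the term linear in $\bar w$ in $w^\nu f$ is $\bar w\,(h(z_0)[\nu]+\dots)$. The term linear in $w$ in $\bar w^{-\nu}g$ is $w\,O(\bar w^{2-\nu})$. The derivatives of $\psi_\nu$ are therefore decaying solutions with the following leading terms:

| | holomorphic part | antiholomorphic part |
|---|---|---|
| $\bar\partial_0\psi_\nu$ | $(\bar\partial_0v_\nu-h)[\nu]$ | $c_\nu\overline{[-\nu]}$ |
| $\partial_0\psi_\nu$ | $-[\nu-2]-v_\nu[\nu-1]$ | $-\partial_0c_\nu\,\overline{[1-\nu]}$ |

Uniqueness gives

$$\bar\partial_0\psi_\nu=-(h-\bar\partial_0v_\nu)\psi_{\nu+1},\qquad \partial_0\psi_\nu=-\psi_{\nu-1}+(v_{\nu-1}-v_\nu)\psi_\nu .$$

The antiholomorphic parts of these relations yield $c_\nu/c_{\nu+1}=h-\bar\partial_0v_\nu$ and $\partial_0\ln c_\nu=v_{\nu-1}-v_\nu$. Consequently,

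$$v_{\nu+1}-2v_\nu+v_{\nu-1}=\partial_0\ln(h-\bar\partial_0v_\nu).\tag{16}$$

**iv) Relation to the determinant.** Let $0<\alpha<1$, and let $G(x,x')$ be the Green function of $-4\partial\bar\partial+V$ in the sector $\alpha$. It is bounded at the tip. Its parts in $x$ are therefore $\chi(x')[\alpha]+\dots$, with some function $\chi$, and $O(\bar w^{1-\alpha})$.

The derivative $\partial_0G$ solves the homogeneous equation, so uniqueness gives $\partial_0G=-\psi_\alpha(x)\chi(x')$. Under a variation of the potential,

$$\partial_0\,\delta F_\alpha=\int d^2x\,\delta V\,\partial_0G(x,x)=-\int d^2x\,\chi\,\delta V\,\psi_\alpha .$$

The integrand is $O(|w|^{-1})$ at the tip, so the differentiation produces no boundary term.

The variation $\delta\psi_\alpha$ is bounded at the tip, and hence equals $-\int G\,\delta V\psi_\alpha$. Its coefficient of $[\alpha]$ is $\delta v_\alpha=-\int\chi\,\delta V\psi_\alpha$, which is the same integral. Both $v_\alpha$ and $\partial_0F_\alpha$ vanish for constant $V$. Thus

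$$v_\alpha=\partial_0F_\alpha .$$

For $j\ge1$, an expression with $2j$ derivatives of an arbitrary $V$ is determined by its $\partial_0$ derivative. Therefore $F^{(j)}_\alpha$ is a polynomial in $\alpha$, and (16) integrates to (14). The conditions at $\alpha=0,1$ were obtained in Sec. 3.1. This completes the derivation.

Differentiating singular solutions with respect to a branch point is the method of Sato, Miwa and Jimbo. The relations in step iii) are the standard linear problem of the Toda lattice [15]. We have applied them to a single branch point and an arbitrary potential.

### 3.3 The first three orders

Introduce the optical metric $\hat g_{ab}=Eg_{ab}$, its scalar curvature $\rho$, and the rescaled potential $u$:

$$\rho=\frac{R_2-\nabla^2\ln E}{E},\qquad u=\frac UE .\tag{17}$$

We count $u$ as a quantity with two derivatives. The right-hand side of (14) equals $\ln(e^{2\omega}E)+\ln(1+u-\hat\nabla^2F_\alpha)$, and $\hat\nabla^2\ln(e^{2\omega}E)=-\rho$.

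The polynomials $b_j=\binom{\alpha+j-1}{2j}$, $j\geq1$, vanish at $\alpha=0,1$ and have second difference $b_{j-1}$, where $b_0=1$. Also $b_1^2=6b_2+b_1$. Iteration of (14) gives

$$\begin{aligned}F_\alpha={}&b_1\ln(e^{2\omega}E)+b_1u+b_2\rho-b_2\hat\nabla^2u-b_3\hat\nabla^2\rho\\&-\tfrac12b_1u^2-b_2u\rho-\big(3b_3+\tfrac12b_2\big)\rho^2+O(E^{-3}).\end{aligned}\tag{18}$$

The sum over $l$ in (13) turns every polynomial in $\alpha$ into a Laurent polynomial in $n$. It replaces $b_1,b_2,b_3$ by

$$-\frac{n^2-1}{12n},\qquad \frac{(n^2-1)(11n^2+1)}{720n^3},\qquad -\frac{(n^2-1)(191n^4+23n^2+2)}{60480n^5}.\tag{19}$$

The derivatives of (19) at $n=1$ are $-1/6$, $1/30$ and $-1/140$. One arrives at

$$S_q=\frac12\sum_{\rm modes}\Big[-\frac{\ln E}6+\frac\rho{30}-\frac u6+\frac{\hat\nabla^2\rho}{140}-\frac{\hat\nabla^2u}{30}+\frac{\rho^2}{210}-\frac{u\rho}{30}+\frac{u^2}{12}+O(E^{-3})\Big].\tag{20}$$

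A term of order $E^{-j}$ contributes to $B_p$ only for $p\ge2j+2$. So (20) contains everything with $p\le6$. Low order coefficients for rotationally symmetric cones were found earlier in [16].

## 4 Renormalization of the generalized entropy

### 4.1 Geometric entropy of the effective action

Define the defects

$$\mathcal D_p=B_p'(1)+4\pi\xi\int_{\mathcal B}a_{p-2}-S^{\rm geo}[A_p].$$

By (7) and (8), the local expansions are related as

$$S_q-\langle Q\rangle-S^{\rm geo}[W]\sim-\frac12\int_\delta^\infty\frac{dt}t\,e^{-tm^2}\sum_pt^{(p-d)/2}\,\mathcal D_p .\tag{21}$$

Relation (2) is thus equivalent to $\mathcal D_p=0$ for all $p\le d$.

To find $S^{\rm geo}[W]$ we write the local expansion of $W$ as $\frac12\sum_{\rm modes}\Gamma$. The operator for a single mode is $E(-\hat\nabla^2+1+u)$. Removing the factor $E$ changes $\Gamma$ by the conformal anomaly, which has at most two derivatives.

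The terms of $\Gamma$ with four and six derivatives are therefore minus the corresponding heat coefficients of $-\hat\nabla^2+u$. The standard coefficients [17], specialized to two dimensions, give

$$\begin{aligned}4\pi\Gamma={}&\int\!\sqrt g\,\Big[E(1-\ln E)+\Big(\frac{R_2}6-U\Big)\ln E+\frac{(\nabla\ln E)^2}{12}\Big]\\&+\int\!\sqrt{\hat g}\,\Big[q(\hat\nabla\rho,\hat\nabla u)-H(\rho,u)\Big]+\dots,\end{aligned}\tag{22}$$

$$q(\rho,u)=\frac{\rho^2}{280}-\frac{\rho u}{30}+\frac{u^2}{12},$$

$$H=\frac{u^2}2-\frac{u\rho}6+\frac{\rho^2}{60}-\frac{u^3}6+\frac{u^2\rho}{12}-\frac{u\rho^2}{60}+\frac{\rho^3}{630}.$$

In (22) the arguments of $q$ are contracted with $\hat g$. We have dropped terms independent of $m$, covariant divergences, and terms which contribute only for $p\ge8$.

We evaluate (10) for (22) by cutting the base at $r=\varepsilon$. The limit $\varepsilon\to0$ is taken after the differentiation in $n$.

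**The region $r>\varepsilon$.** Here the derivative gives the field equation term, which cancels in (10), and boundary terms at $r=\varepsilon$. At $n=1$ all fields are smooth. The derivatives $\partial_n\rho$, $\partial_nu$, $\nabla\partial_nE$ and $\nabla\partial_n\gamma$ are $O(\ln r)$, so their boundary terms vanish in the limit.

A finite term comes only from the variation $\nabla^a\nabla^b\dot g_{ab}-\nabla^2\dot g^a{}_a$ of $R_2$, where $\dot g=\partial_ng_n$. By (9), $\nabla^b\dot g_{rb}-\nabla_r\dot g^a{}_a=2/r+O(\ln r)$. The boundary term is therefore

$$-4\pi\frac{\delta\Gamma}{\delta R_2}=-\frac{\ln E}6+\frac{\partial H}{\partial\rho}+\hat\nabla^2\Big(\frac\rho{140}-\frac u{30}\Big)-4\pi\xi\,\frac{\delta\Gamma}{\delta U}.\tag{23}$$

The first three terms coincide with the bracket in (20). The last one arises from $\xi R$ in $U$, and $\sum_{\rm modes}\delta\Gamma/\delta U=\int_{\mathcal B}\langle\phi^2\rangle$. Hence the outer region contributes exactly $S_q-\langle Q\rangle$ to $S^{\rm geo}[W]$.

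**The region $r<\varepsilon$.** By (11), $\partial_r\rho$ contains the term $n^2(2n-2)r^{2n-3}\rho_*$, and similarly for $u$. All other terms in these gradients are bounded for $n\geq1$, and their contributions to $\partial_n\Gamma$ vanish with $\varepsilon$. The square of the singular terms contributes to $\Gamma$ the amount

$$\frac1{4\pi}\,\frac{2\pi}n\,n^4(2n-2)^2\,q(\rho_*,u_*)\int_0^\varepsilon r^{4n-5}dr=\frac{n^3(n-1)}2\,\varepsilon^{4n-4}\,q(\rho_*,u_*).$$

Its derivative at $n=1$ is $q/2$. This is the mechanism which produces the extrinsic curvature terms in [7].

Adding the two regions, we find through the order $p=6$

$$S^{\rm geo}[W]=S_q-\langle Q\rangle+\frac14\sum_{\rm modes}q(\rho_*,u_*).\tag{24}$$

The last summand is of order $E^{-2}$, so it first contributes at $p=6$. Therefore $\mathcal D_p=0$ for $p\le4$, with any $\xi$ and any splitting. This proves statement ii) and confirms, on the geometries (5), the proposal of [8].

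### 4.2 The defect at six derivatives

To find $\mathcal D_6$ one needs only the leading Weyl term of the mode sum. We replace the sum by $\mathcal A\int d^{d-2}k/(2\pi)^{d-2}$ and put $\lambda=k\gamma^{-1}k$.

On $\mathcal B$ one has $\nabla_aE=-2kK_ak$ and $(\nabla^2E)_*=k(8N-2Y)k$. With $\hat k=k/\sqrt E$, definitions (17) give

$$E\rho_*=\varkappa+\hat k(2Y-8N)\hat k+4C(\hat k),\qquad C(k)=\sum_a(kK_ak)^2,\qquad Eu_*=U_* .\tag{25}$$

Note that $U_*$ does not depend on $k$.

Let $\Pi$ be a homogeneous polynomial of degree $2j$. The proper time representation of $E^{-j-2}$ yields

$$\int\frac{d^{d-2}k}{(2\pi)^{d-2}}\frac{\Pi(\hat k)}{E^2}={\rm Av}\,\Pi\int\frac{t\,e^{-tm^2}dt}{(4\pi t)^{d/2-1}},\qquad {\rm Av}\,\Pi=\frac{\mathbb E\,\Pi}{2^j(j+1)!}.\tag{26}$$

Here $\mathbb E$ is the mean over a standard Gaussian vector, and Av is extended to all even polynomials by linearity. Comparison of (21) with (24) gives, for an arbitrary splitting,

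$$\mathcal D_6=\frac{\mathcal A}{2(4\pi)^{d/2-1}}\;{\rm Av}\,q(E\rho_*,U_*).\tag{27}$$

Now take the Einstein splitting (12). Then $\nabla\ln\sqrt\gamma$, $(\nabla^2\ln\sqrt\gamma)_*$ and $R_*$ vanish on $\mathcal B$. Hence $U_*=0$ for every $\xi$, and

$$E\rho_*={\rm tr}N-4\,\hat kN\hat k+4C(\hat k).$$

For traceless $K_a$ the Wick theorem gives

$$\mathbb E\,kNk={\rm tr}N,\qquad \mathbb E\,(kNk)^2=({\rm tr}N)^2+2\,{\rm tr}N^2,\qquad \mathbb E\,C=2\,{\rm tr}N,$$

$$\mathbb E\,(kNk)\,C=2({\rm tr}N)^2+8\,{\rm tr}N^2,\qquad \mathbb E\,C^2=4\mathcal K,$$

with $\mathcal K$ defined in (4). The denominators in (26) are $4$, $24$, $192$, $1920$ for $j=1,\dots,4$. One finds

$${\rm Av}(E\rho_*)^2=\Big(1-2+\frac23+\frac23-\frac13\Big)({\rm tr}N)^2+\Big(\frac43-\frac43\Big){\rm tr}N^2+\frac{\mathcal K}{30}=\frac{\mathcal K}{30}.$$

Therefore

$$\mathcal D_6=\frac1{16800\,(4\pi)^{d/2-1}}\int_{\mathcal B}\mathcal K .\tag{28}$$

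Since $\mathcal K=\frac14\mathbb E\,C^2$, the defect is strictly positive unless both $K_a$ vanish. For the bridge (6), $\mathcal K=3({\rm tr}\,\sigma^2)^2+12\,{\rm tr}\,\sigma^4$.

By (21), the uncancelled divergence for $d=6$ is $\frac12\mathcal D_6\ln\delta$, which is formula (3). For $d>6$ its leading part is $-\mathcal D_6\,\delta^{3-d/2}/(d-6)$. This proves statement iii).

### 4.3 Other splittings

Let $d=6$, and let $\varkappa$, $Y$, $\xi$ and ${\rm tr}\,K_a$ be arbitrary. In this dimension Av is the mean over the unit sphere $S^3$. The form $q$ is positive definite, because

$$q=\frac1{12}\Big(u-\frac\rho5\Big)^2+\frac{\rho^2}{4200}.$$

Expand (25) in spherical harmonics on $S^3$. The splitting affects only the harmonics of degrees $0$ and $2$. The harmonic of degree $4$ in $E\rho_*$ is $4C_4$, where $C_4$ is the corresponding component of $C$. By orthogonality,

$${\rm Av}\,q(E\rho_*,U_*)\ \ge\ \frac2{35}\,{\rm Av}\,C_4^2 .\tag{29}$$

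The component $C_4$ vanishes only if the polynomial $k^2$ divides

$$C(k)=\big(k(K_1+iK_2)k\big)\big(k(K_1-iK_2)k\big).$$

In four variables $k^2$ is irreducible over the complex numbers. It must then divide one of the two factors, which forces both $K_a$ to be multiples of the unit matrix. In every other case $\mathcal D_6>0$ for all splittings. This proves statement iv).

## 5 Spheres and cylinders in flat space

Let $\mathcal B=S^s\times T^{4-s}$ lie in a flat six-dimensional space, with a sphere of unit radius, and let $r$ now denote the radial coordinate. Here $U=s(s-2)/(4r^2)$ can be absorbed in $E$. So we put $u=0$ and $E=m^2+k^2+\mu/r^2$, where $\mu$ are the eigenvalues of the sphere Laplacian shifted by $s(s-2)/4$.

With $X=\mu/E$ at $r=1$, differentiation gives

$$E\rho=4X^2-6X,\qquad E^2\hat\nabla^2\rho=192X^4-504X^3+432X^2-120X .$$

The heat trace for $\mu$ is its Weyl term times $e_0+e_1t+e_2t^2+\dots$, where

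$$e_0=1,\qquad e_1=\frac{s(4-s)}{12},\qquad e_2=\frac{e_1^2}2+\frac{s(s-1)(3-s)}{180}.$$

In units of $\mathcal A\ln(1/\delta)/(16\pi^2)$, the $m$-independent logarithmic part of $-\sum\ln E$ is $e_2$. That of $\sum X^jE^{-i}$, for $i=1,2$, is $e_{2-i}\,(s/2+i-2)_j/(i+j-1)!$, where $(\cdot)_j$ is the rising factorial. Equation (20) then yields

$$S_q\big|_{\log}=\frac{\mathcal A\,L_s}{32\pi^2}\ln\frac1\delta ,$$

with $L_s$ listed in the table below.

The holographic formula of Safdi and Miao [9,10], in the form (5.64) of [11], expresses $L_s$ through the conformal anomaly. For the scalar the three type B coefficients are $(-28/3,\ 5/3,\ 2)/((4\pi)^37!)$ [18]. For $s\le3$ the formula gives

$$L_s^{\rm hol}=\frac{33T_1-68T_2+6T_3}{10080},\qquad T_1=({\rm tr}\bar K^2)^2,\quad T_2={\rm tr}\bar K^4 .$$

Here $\bar K$ is the traceless part of the extrinsic curvature, and $T_3=-\frac{25}{16}s^4+11s^3-22s^2+12s$.

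| $s$ | $L_s$ | $L_s^{\rm hol}$ | $L_s^{\rm hol}-L_s$ | $\mathcal K(\bar K)=3T_1+12T_2$ |
|---|---|---|---|---|
| 1 | $-1/960$ | $-19/26880$ | $3/8960$ | $45/8$ |
| 2 | $1/1575$ | $1/1008$ | $1/2800$ | $6$ |
| 3 | $29/6720$ | $25/5376$ | $3/8960$ | $45/8$ |
| 4 | $1/126$ | $1/126$ | $0$ | $0$ |

These numbers allow three comparisons.

i) For $S^4$ the coefficient of $\ln\delta^{-1/2}$ is the known value $1/756$. Using (19) in place of its derivatives gives the Rényi coefficient $(n+1)(3n^2+1)(3n^2+2)/(30240n^5)$, in agreement with [19].

ii) The holographic formula does not hold for the free scalar on cylinders. In every row the difference equals $\mathcal K(\bar K)/16800$, as (28) and conformal invariance lead one to expect. Indeed, Miao [10] identified his formula with the geometric entropy of the anomaly for a conformally covariant version of (12). Neither $L_s$ nor $L_s^{\rm hol}$ uses Sec. 4, so the table is an independent check of (28).

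iii) For a circle of radius $r$ in three dimensions, the same mode sums give the inverse mass terms

$$S_q=\dots-\frac{\pi}{240\,mr}-\frac{\pi}{3840\,(mr)^3}+\dots\tag{30}$$

The first coefficient agrees with [20]. For the second, the holographic formula would give $-19\pi/107520$, which is $19/28$ of the value in (30). Safdi [9] reported lattice agreement with holography for a combination of scalars and a fermion. Fermions are not treated here, and we have not reanalysed those data. Equation (30) offers a test for the scalar alone.

## 6 Concluding remarks

We have extended the renormalization formula of [1] to a class of non-stationary surfaces and found where it ceases to hold. In six dimensions, finiteness of (1) on the extremal surfaces considered requires a new term proportional to $\int_{\mathcal B}\mathcal K$. Its coupling runs according to (3), and it is not supplied by the replica entropy of the gravitational action. This term is local and state independent, unlike the corrections to $S_{\rm gen}$ recently found in [21].

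The defect also has a finite effect in four dimensions. By (21) and (28), a heavy scalar obeys

$$S_q-\langle Q\rangle=S^{\rm geo}[W]-\frac1{134400\,\pi m^2}\int_{\mathcal B}\mathcal K+O(m^{-4}).$$

Integrating out the field thus changes the generalized entropy as defined by (1). In particular, the identity between geometric and quantum entropies in induced gravity, discussed in [1], receives such a correction from each scalar constituent.

There is no conflict with renormalization of the partition function on smooth replica manifolds at integer $n$. The formal argument for (2) requires, in addition, that the local expansion on the family (9) can be differentiated in $n$ term by term. Our computation does not use this assumption.

The results concern scalar fields, with $S_q$ defined by the replica continuation (8), and the geometries (5). This is enough to disprove (2) as a general statement. On a surface without symmetries the defect may contain further invariants, such as tangential derivatives of $K_a$, which vanish for (5). We have not determined them, nor the defects for higher spins.
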